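\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Mtan}{\partial M_{\rm tan}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[A short proof of partial data reconstruction]{A short proof of partial data reconstruction on admissible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Assylbekov's reconstruction theorem for the equation $(-\Delta_g+q)u=0$ on an admissible manifold. The theorem recovers, from a partial Dirichlet-to-Neumann map, the local attenuated geodesic ray transform of a one-dimensional Fourier transform of $q$. We regard the data as one block of an operator on $L^2(M)$, and we delete the matching block from the conjugated Dirichlet Green's operator. What remains has small norm, and an algebraic identity gives a closed reconstruction formula. The proof needs no layer potentials, no distributional traces and no construction of solutions by duality. The one Carleman estimate that it uses is proved in full.
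\end{abstract}

\maketitle

\section{Introduction}
Calder\'on's problem \cite{Cal}, in its Schr\"odinger form, asks for the recovery of a potential from the Dirichlet-to-Neumann map. For Euclidean domains of dimension $n\ge3$ and full data, uniqueness is due to Sylvester and Uhlmann \cite{SyU}, and reconstruction to Nachman \cite{Na} and Novikov \cite{No}.
\medskip

Carleman estimates led to the partial data uniqueness theorems of Bukhgeim and Uhlmann \cite{BU} and of Kenig, Sj\"ostrand and Uhlmann \cite{KSU}. Nachman and Street \cite{NaS} made the second of these constructive. Kenig and Salo \cite{KSa} obtained partial data uniqueness on admissible manifolds, and Assylbekov \cite{A} adapted the method of \cite{NaS} to give the matching reconstruction. The simplest version of that method known to us is the full data version of Feizmohammadi, Krupchyk, Oksanen and Uhlmann \cite{FKOU}. Uniqueness from an arbitrary boundary patch, used for both input and observation, has recently been obtained; see \cite{OAI,FK}. Our subject is reconstruction, and we do not use those results.
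\medskip

We now fix the setting. Let $(M,g)$ be a known compact Riemannian manifold with smooth boundary. Let $q\in C(M)$ be complex valued, and assume throughout that $0$ is not a Dirichlet eigenvalue of $-\Delta_g+q$. For $f\in C^\infty(\p M)$, let $P_qf\in H^2(M)$ be the solution of $(-\Delta_g+q)u=0$ with boundary value $f$. Put $\Lambda_{g,q}f=\p_\nu P_qf$, where $\nu$ is the outer unit normal. For open sets $\Gamma_\pm\subset\p M$, the \emph{partial data} are
\begin{equation}\label{data}
\Lambda_{g,q}f|_{\Gamma_-},\qquad f\in C_c^\infty(\Gamma_+).
\end{equation}

{\bf Definition.} A compact manifold $(M_0,g_0)$ is \emph{simple} if its boundary is strictly convex and each of its exponential maps is a diffeomorphism from its maximal domain onto $M_0$. We call $(M,g)$ \emph{admissible} if $n=\dim M\ge3$ and
$$
M\subset\R\times M_0,\qquad g=c\,(dx_1^2+g_0),
$$
with $(M_0,g_0)$ simple of dimension $n-1$ and $c$ smooth and positive.
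\medskip

On such a manifold set
$$
\p M_\pm=\{x\in\p M:\pm\p_\nu x_1>0\},\qquad \Mtan=\{x\in\p M:\p_\nu x_1=0\}.
$$
A unit speed geodesic $\gamma:[0,\ell]\to M_0$ is \emph{nontangential} if it meets $\p M_0$ exactly at its two endpoints. Functions on $M$ are extended by zero, and, as in \cite{A}, we write $\widehat F(\xi,y)=\int e^{i\xi x_1}F(x_1,y)\,dx_1$.

\begin{Theorem}\label{main}
Let $(M,g)$ be admissible. Let $E\subset\p M_0$ be open, let $\Gamma_{\rm i}$ be a closed subset of $\Mtan\cap(\R\times(\p M_0\setminus E))$, and put $\Gamma_{\rm a}=\Mtan\setminus\Gamma_{\rm i}$. Suppose that $\Gamma_\pm\supset\p M_\pm\cup\Gamma_{\rm a}$. Then the data \eqref{data} constructively determine
$$
\mathcal R(\lambda,\gamma)=\int_0^\ell e^{-2\lambda t}\,\widehat{(cq)}(2\lambda,\gamma(t))\,dt
$$
for every $\lambda\in\R$ and every nontangential geodesic $\gamma$ with endpoints in $E$.
\end{Theorem}

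This is the main theorem of \cite{A}, Theorem~1.1 there, except that we need only smooth Dirichlet data. The reconstruction formula is \eqref{final}. The two applications in \cite{A} follow from the same argument.

\begin{Theorem}\label{local}
In the setting of Theorem~\ref{main}, let $O\subset M_0$ be open with $O\cap\p M_0\subset E$. Suppose that bounded continuous functions on $O$ can be reconstructed from their integrals over the nontangential geodesics lying in $O$. Then the data \eqref{data} constructively determine $q$ on $M\cap(\R\times O)$.
\end{Theorem}

The inversion hypothesis in \cite[Theorem~1.2]{A} is worded only for restrictions of functions in $C(M_0)$. That weaker hypothesis suffices here when $\overline O\cap\p M_0\subset E$. In general the functions to be inverted, both here and in \cite{A}, need not be continuous on all of $M_0$.

\begin{Theorem}\label{global}
Let $(M,g)$ be admissible and let $\Mtan$ have measure zero in $\p M$. Then the data \eqref{data} with $\Gamma_\pm=\p M_\pm$ constructively determine $q$ on $M$.
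\end{Theorem}

This is \cite[Theorem~1.3]{A}. We omit its hypothesis that the global ray transform be constructively invertible, since Tikhonov regularization inverts that transform on every simple manifold.
\medskip

Here is the idea of the proof. Let $Q=cq$, and let $D$ be the Dirichlet Green's operator of the background equation, conjugated by $e^{\tau x_1}$. The operator $T=Q(1+DQ)^{-1}$ determines $Q$ through $Q=T(1-DT)^{-1}$. The data give only a block $B=\Pi_-T\Pi_+$, where $\Pi_\pm$ are known orthogonal projections. We apply the same inversion formula to this block and find
$$
B(1-DB)^{-1}=\Pi_-Q(1+GQ)^{-1}\Pi_+,\qquad G=D-\Pi_+D\Pi_-.
$$
One inequality, Proposition~\ref{approx}, shows both that $\|G\|=O(\tau^{-1})$ and that $\Pi_\pm$ nearly fix the usual geometrical optics amplitudes. Testing the identity on these amplitudes recovers the integrals of $Q$.
\medskip

The operator $G$ is, up to the choice of projections, the Green's operator of Nachman and Street, and inverting $1-DB$ plays the role of solving their boundary integral equation. What we add is the closed expression for $G$ and the short route that it opens. The proofs in \cite{NaS,A,FKOU} all pass through traces on the maximal domain of the Laplacian, solution operators built by duality, an adjointness lemma for these operators, and single layer operators with their factorization identity. None of these steps is needed here, nor is the second solution operator with prescribed boundary values in \cite{NaS,A}. For Theorem~\ref{main} we take for granted only the standard $H^2$ theory of the Dirichlet problem, basic functional analysis, and the fact that a simple manifold lies in the interior of a larger simple manifold.

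The Carleman estimate comes from \cite{BU,KSa}, the amplitudes from \cite{DKSU}, and the differentiation in $\lambda$ in the last section from \cite{KSa,DKLS}. The view of the data as a known block of a $T$-matrix appears in the numerical work of Levinson and Markel \cite{LM}.
\medskip

Section~\ref{S2} expresses the data through $B$. Section~\ref{S3} contains the estimates, and Section~\ref{S4} the identity above. The amplitudes are introduced in Section~\ref{S5}, and the theorems are proved in Section~\ref{S6}.

\section{The Dirichlet-to-Neumann map}\label{S2}
For $f\in C_c^\infty(\Gamma_+)$ and $k\in C_c^\infty(\Gamma_-)$, the data give the number
\begin{equation}\label{N}
N(f,k):=\int_{\p M}(\Lambda_{g,q}f-\Lambda_{g,0}f)\,\overline k\,dS_g=\int_M q\,P_qf\,\overline{P_0k}\,dV_g.
\end{equation}
The equality is Green's formula for $P_qf-P_0f$ and $P_0k$.
\medskip

Unless they carry the subscript $g$, all geometric objects from now on refer to the product metric $dx_1^2+g_0$. This includes the inner product $(\cdot|\cdot)$ and the norm $\|\cdot\|$ of $L^2(M)$. Put
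$$
m=c^{(n-2)/4},\qquad V=m^{-1}\Delta m,\qquad Q=cq,\qquad \nu_1=\p_\nu x_1.
$$
Then $dV_g=cm^2\,dV$ and $\Delta_gu=(cm^2)^{-1}\div(m^2\nabla u)$, so that
\begin{equation}\label{conformal}
cm(-\Delta_g+q)u=(-\Delta+V+Q)(mu).
\end{equation}
For $\tau\ge1$, which we suppress in the notation, let
$$
L_\pm=e^{\mp\tau x_1}(-\Delta+V)e^{\pm\tau x_1}=-\Delta-\tau^2\mp2\tau\p_1+V.
$$
With $\mathcal D=H^2(M)\cap H^1_0(M)$, Green's formula reads
\begin{equation}\label{green}
(u|L_\mp w)=(L_\pm u|w)-\int_{\p M}u\,\overline{\p_\nu w}\,dS,\qquad u\in H^2(M),\ w\in\mathcal D.
\end{equation}
By \eqref{conformal} with $q=0$, the maps $L_\pm:\mathcal D\to L^2(M)$ are bijective. Their inverses $D_\pm$ are compact operators on $L^2(M)$, and $D_-^*=D_+$ by \eqref{green}. We write $D=D_+$.

The functions
$$
u_\pm^f=e^{\mp\tau x_1}mP_0f,\qquad f\in C_c^\infty(\Gamma_\pm),
$$
satisfy $L_\pm u_\pm^f=0$. Let $\mathcal A_\pm$ be the closure in $L^2(M)$ of the space that they form, and let $\Pi_\pm$ be the orthogonal projection onto $\mathcal A_\pm$. The operators $D$ and $\Pi_\pm$ do not depend on $q$.

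\begin{Proposition}\label{block}
The operator $1+DQ$ is invertible on $L^2(M)$. Set
$$
T=Q(1+DQ)^{-1},\qquad B=\Pi_-T\Pi_+.
$$
Then $(Bu_+^f|u_-^k)=N(f,k)$ for $f\in C_c^\infty(\Gamma_+)$ and $k\in C_c^\infty(\Gamma_-)$. Hence, by continuity, the data give $B$.
\end{Proposition}
\begin{proof}
If $(1+DQ)u=0$, then $u\in\mathcal D$ and $(L_++Q)u=0$, so $u=0$ by \eqref{conformal} and the eigenvalue assumption. The Fredholm alternative gives invertibility.

Now let $u=e^{-\tau x_1}mP_qf$. Then $u-u_+^f\in\mathcal D$ and $L_+(u-u_+^f)=-Qu$. Thus $(1+DQ)u=u_+^f$, and \eqref{N} becomes $N(f,k)=(Qu|u_-^k)=(Tu_+^f|u_-^k)$.
\end{proof}

The zero extension of $q$ may jump across $\p M$. To reach every geodesic in Theorem~\ref{main}, rather than almost every one, we will use some boundary values of $q$. For a full data result of this kind, see \cite[Appendix~A]{FKOU}.

\begin{Lemma}\label{boundary}
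For each $x\in\Gamma_+\cap\Gamma_-$ one can construct $f_j\in C_c^\infty(\Gamma_+\cap\Gamma_-)$, independent of $q$, such that $N(f_j,f_j)\to q(x)$.
\end{Lemma}
\begin{proof}
Choose real $f_j$ supported within distance $1/j$ of $x$, so that the functions $v_j=P_0f_j$ are orthonormal in $L^2(M,dV_g)$. At step $j$ this amounts to $j-1$ linear conditions on an infinite-dimensional space, and a normalization. Since $v_j\to0$ weakly and the Dirichlet resolvent is compact,
$$
P_qf_j-v_j=-(-\Delta_g+q)^{-1}(qv_j)\to0\quad\text{in }L^2(M).
$$
So $N(f_j,f_j)=\int qv_j^2\,dV_g+o(1)$. Let $\chi\in C^\infty(M)$ be real and vanish near $x$. For large $j$ we have $\chi v_j\in H^1_0(M)$, and testing $\Delta_gv_j=0$ against $\chi^2v_j$ gives
$$
\int_M|d(\chi v_j)|_g^2\,dV_g=\int_Mv_j^2\,|d\chi|_g^2\,dV_g\le\max|d\chi|_g^2.
$$
By compactness of $H^1_0\subset L^2$, the weakly null sequence $\chi v_j$ tends to zero in $L^2$. Hence the probability measures $v_j^2\,dV_g$ converge weakly to $\delta_x$.
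\end{proof}

\section{The Green's operator}\label{S3}
In Sections~\ref{S3}--\ref{S5} we assume about $\Gamma_\pm$ only that $\Gamma_\pm\supset\p M_\pm$. Constants $C$ do not depend on $\tau$. The next estimate is that of \cite{BU}, with the additional unweighted boundary term of \cite[Proposition~4.2]{KSa}.

\begin{Lemma}\label{carleman}
For large $\tau$ and all $w\in\mathcal D$ with $\p_\nu w=0$ on $\p M_\pm$,
$$
\tau^2\|w\|^2+\int_{\p M}(1+\tau|\nu_1|)\,|\p_\nu w|^2\,dS\le C\|L_\mp w\|^2.
$$
\end{Lemma}
\begin{proof}
The coefficients are real, so we may take $w$ real. Let $A=\Delta+\tau^2$ and let $X$ be a smooth vector field. The divergence theorem for $2(Xw)\nabla w-(|\nabla w|^2-\tau^2w^2)X$ gives Rellich's identity
\begin{multline}\label{rellich}
\int_{\p M}\langle X,\nu\rangle(\p_\nu w)^2\,dS=2(Aw|Xw)\\
+\int_M\Big(2\langle\nabla_{\nabla w}X,\nabla w\rangle-(|\nabla w|^2-\tau^2w^2)\div X\Big)\,dV.
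\end{multline}
It holds for smooth $w$ vanishing on $\p M$, and so by density on all of $\mathcal D$.

For the parallel field $X=\p_1$ the last integral is zero. Also $\mp\nu_1=|\nu_1|$ wherever $\p_\nu w\ne0$. Since $(L_\mp-V)w=-Aw\pm2\tau\p_1w$, we obtain
$$
\|(L_\mp-V)w\|^2=\|Aw\|^2+4\tau^2\|\p_1w\|^2+2\tau\int_{\p M}|\nu_1|(\p_\nu w)^2\,dS.
$$
The Poincar\'e inequality in the variable $x_1$ gives $\|w\|\le C\|\p_1w\|$. For large $\tau$ we can therefore absorb $Vw$, and
$$
\|Aw\|^2+\tau^2\|w\|^2+\tau\int_{\p M}|\nu_1|(\p_\nu w)^2\,dS\le C\|L_\mp w\|^2.
$$
The same bound follows for $\|\nabla w\|^2=\tau^2\|w\|^2-(Aw|w)$. It then follows for $\int_{\p M}(\p_\nu w)^2\,dS$, by \eqref{rellich} with a fixed $X$ equal to $\nu$ on $\p M$.
\end{proof}

\begin{Proposition}\label{approx}
For large $\tau$ and all $u\in H^2(M)$,
$$
\|u-\Pi_\pm u\|\le\frac C\tau\|L_\pm u\|+C\bigg(\int_{\p M\setminus\Gamma_\pm}\frac{|u|^2}{1+\tau|\nu_1|}\,dS\bigg)^{1/2}.
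$$
\end{Proposition}
\begin{proof}
Put $h=u-\Pi_\pm u$ and $w=D_\mp h$. For each $f\in C_c^\infty(\Gamma_\pm)$, \eqref{green} gives
$$
0=(u_\pm^f|h)=-\int_{\p M}e^{\mp\tau x_1}mf\,\overline{\p_\nu w}\,dS.
$$
Hence $\p_\nu w=0$ on $\Gamma_\pm$, and Lemma~\ref{carleman} applies to $w$, with $L_\mp w=h$. By \eqref{green} again,
$$
\|h\|^2=(u|h)=(L_\pm u|w)-\int_{\p M\setminus\Gamma_\pm}u\,\overline{\p_\nu w}\,dS.
$$
Estimate both terms by Cauchy--Schwarz and Lemma~\ref{carleman}, and divide by $\|h\|$.
\end{proof}

\begin{Corollary}\label{small}
For large $\tau$, the operator $G=D-\Pi_+D\Pi_-$ satisfies $\|G\|\le C/\tau$.
\end{Corollary}
\begin{proof}
Functions in the range of $D_\pm$ vanish on $\p M$, so Proposition~\ref{approx} gives $\|(1-\Pi_\pm)D_\pm\|\le C/\tau$. It remains to write
\[
G=(1-\Pi_+)D_++\Pi_+\big((1-\Pi_-)D_-\big)^*.\qedhere
\]
\end{proof}

\section{The integral equation}\label{S4}
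The only equation involving the data that has to be solved is $(1-DB)v=a$. It is a Fredholm equation of the second kind in $L^2(M)$.

\begin{Proposition}\label{identity}
For large $\tau$, the operator $1-DB$ is invertible and
\begin{equation}\label{key}
B(1-DB)^{-1}=\Pi_-Q(1+GQ)^{-1}\Pi_+.
\end{equation}
In particular, $\|B(1-DB)^{-1}-\Pi_-Q\Pi_+\|\le C/\tau$.
\end{Proposition}
\begin{proof}
By Corollary~\ref{small}, for large $\tau$ the inverse of $1+GQ$ exists and equals $1+O(\tau^{-1})$. Put $Y=D\Pi_-T$. Then
$$
1-\Pi_+Y=(1+DQ-\Pi_+D\Pi_-Q)(1+DQ)^{-1}=(1+GQ)(1+DQ)^{-1}
$$
is invertible. So is $1-DB=1-Y\Pi_+$, with inverse $1+Y(1-\Pi_+Y)^{-1}\Pi_+$. From $(1-\Pi_+Y)\Pi_+=\Pi_+(1-Y\Pi_+)$ we get
$$
\Pi_+(1-DB)^{-1}=(1-\Pi_+Y)^{-1}\Pi_+=(1+DQ)(1+GQ)^{-1}\Pi_+.
$$
Multiplying on the left by $\Pi_-T$ gives \eqref{key}.
\end{proof}

\begin{Remark}
The left side of \eqref{key} can be computed with finite matrices. Gram--Schmidt gives orthonormal bases $(e_j^\pm)$ of $\mathcal A_\pm$ made of functions $u_\pm^f$. For $j,k\le K$, the numbers $\mathsf B_{jk}=(Be_k^+|e_j^-)$ are measurements \eqref{N}, and the numbers $\mathsf D_{jk}=(De_k^-|e_j^+)$ are known. Replace $\Pi_\pm$ by the projections onto the first $K$ basis vectors. Since $D$ is compact, the resulting operators $G_K$ tend to $G$ in norm, so the proof above applies for large $K$. Thus, for fixed large $\tau$, the operators with matrices $\mathsf B(1-\mathsf D\mathsf B)^{-1}$ converge strongly to \eqref{key}.
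\end{Remark}

\section{Complex geometrical optics solutions}\label{S5}
Let $\gamma$ be a nontangential geodesic. Place $M_0$ in the interior of a simple manifold $\widetilde M_0$, and extend $\gamma$ slightly to a point $\gamma(-r_0)\notin M_0$. Take polar normal coordinates $(r,\theta)$ about this point. Here $\theta\in\R^{n-2}$ is a chart on the sphere of directions, with $\theta=0$ along $\gamma$. Put
$$
t=r-r_0,\qquad z=x_1+it,\qquad dV=J(t,\theta)\,dx_1\,dt\,d\theta.
$$
Two points of $M_0$ are joined by only one geodesic of $\widetilde M_0$, and it lies in $M_0$. By strict convexity, $\gamma$ leaves $M_0$ at both endpoints. Hence $\{\theta=0\}$ meets $\R\times M_0$ exactly in the strip $\Sigma=\R\times\gamma([0,\ell])$, and
\begin{equation}\label{strip}
\mathcal R(\lambda,\gamma)=\int_\Sigma Qe^{2i\lambda z}\,dx_1\,dt.
\end{equation}

For real $b\in C_c^\infty(\R^{n-2})$ and $\lambda\in\R$, define as in \cite{DKSU} the smooth functions on $M$
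$$
\alpha=J^{-1/2}b(\theta),\qquad a_\pm=e^{i\tau t}e^{\pm i\lambda x_1-\lambda t}\alpha.
$$
Our solutions of $L_\pm u=0$ are the projections $\Pi_\pm a_\pm$.

\begin{Proposition}\label{beam}
If $\alpha=0$ almost everywhere on $\Mtan\setminus(\Gamma_+\cap\Gamma_-)$ with respect to $dS$, then
\begin{equation}\label{limit}
\lim_{\tau\to\infty}\big(B(1-DB)^{-1}a_+\big|a_-\big)=\int Qe^{2i\lambda z}\,b(\theta)^2\,dx_1\,dt\,d\theta.
\end{equation}
\end{Proposition}
\begin{proof}
We have $e^{\pm\tau x_1}a_\pm=F\alpha$ with $F=e^{(\tau+i\lambda)(\pm x_1+it)}$. In polar coordinates,
$$
\Delta(F\alpha)=F\Delta\alpha+\alpha(\p_1^2+\p_t^2)F+\Big(2\p_t\alpha+\frac{\p_tJ}{J}\alpha\Big)\p_tF=F\Delta\alpha.
$$
So $|L_\pm a_\pm|=e^{-\lambda t}|(-\Delta+V)\alpha|$ and $|a_\pm|=e^{-\lambda t}|\alpha|$ do not depend on $\tau$. Apply Proposition~\ref{approx} to $a_\pm$. By dominated convergence its boundary integral tends to $\int_{\Mtan\setminus\Gamma_\pm}|a_\pm|^2\,dS=0$. Hence $\|a_\pm-\Pi_\pm a_\pm\|\to0$, and Proposition~\ref{identity} gives
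$$
\big(B(1-DB)^{-1}a_+\big|a_-\big)=(Q\Pi_+a_+|\Pi_-a_-)+o(1)=(Qa_+|a_-)+o(1).
$$
Finally, $a_+\overline{a_-}=e^{2i\lambda z}J^{-1}b^2$.
\end{proof}

Using $\overline{a_\pm}$ in place of $a_\pm$ would give the opposite sign convention for the Fourier transform.
\medskip

To concentrate on $\Sigma$, fix a real even $\beta\in C_c^\infty(\R^{n-2})$ with $\int\beta^2=1$, and let $b_\varepsilon(\theta)=\varepsilon^{-(n-2)/2}\beta(\theta/\varepsilon)$.

\begin{Lemma}\label{concentrate}
As $\varepsilon\to0$, the right side of \eqref{limit} with $b=b_\varepsilon$ tends to
$$
\mathcal R(\lambda,\gamma)-\frac12\int_{\Sigma\cap\Mtan}Qe^{2i\lambda z}\,dx_1\,dt.
$$
\end{Lemma}
\begin{proof}
The right side equals $\int Q_\varepsilon e^{2i\lambda z}\,dx_1\,dt$, where
$$
Q_\varepsilon(x_1,t)=\int Q(x_1,t,\varepsilon\eta)\,\beta(\eta)^2\,d\eta.
$$
These functions are uniformly bounded and vanish outside a fixed compact set. If $x=(x_1,t,0)\notin\p M$, then $Q_\varepsilon(x_1,t)\to Q(x)$ by continuity.

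Let $\rho$ be a smooth defining function, with $M=\{\rho\ge0\}$ and $d\rho\ne0$ on $\p M$. The points of $\Sigma\cap\p M$ with $(\p_1\rho,\p_t\rho)\ne0$ lie on a smooth curve, so they form a null set in $\Sigma$. Any other point $x\in\Sigma\cap\p M$ lies in $\Mtan$ and has $\p_\theta\rho(x)\ne0$. For small $\varepsilon$, the point $(x_1,t,\varepsilon\eta)$ is then inside $M$ if $\p_\theta\rho(x)\cdot\eta>0$, and outside if $\p_\theta\rho(x)\cdot\eta<0$. As $\beta$ is even, $Q_\varepsilon(x_1,t)\to Q(x)/2$. Dominated convergence and \eqref{strip} finish the proof.
\end{proof}

\section{Proofs of the main results}\label{S6}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\gamma$ meets $\p M_0$ only in $E$, the compact set $\Gamma_{\rm i}$ is disjoint from $\Sigma$. So for small $\varepsilon$ the function $b_\varepsilon(\theta)$ vanishes on $\Gamma_{\rm i}$, which contains $\Mtan\setminus(\Gamma_+\cap\Gamma_-)$. With $b=b_\varepsilon$ in $a_\pm$, Proposition~\ref{beam} and Lemma~\ref{concentrate} give
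\begin{equation}\label{final}
\mathcal R(\lambda,\gamma)=\lim_{\varepsilon\to0}\lim_{\tau\to\infty}\big(B(1-DB)^{-1}a_+\big|a_-\big)+\frac12\int_{\Sigma\cap\Gamma_{\rm a}}cq\,e^{2i\lambda z}\,dx_1\,dt.
\end{equation}
Here $D$ and $a_\pm$ do not depend on $q$. The data give $B$ by Proposition~\ref{block}, and they give $q$ on $\Gamma_{\rm a}\subset\Gamma_+\cap\Gamma_-$ by Lemma~\ref{boundary}.
\end{proof}

The last term in \eqref{final} vanishes unless $\Sigma$ meets $\p M$ in a set of positive area. Theorem~\ref{main} allows this case, although the limiting step in \cite{A} does not discuss it.

\begin{proof}[Proof of Theorem~\ref{local}]
By Lemma~\ref{boundary} and continuity, $q$ is known on $\overline{\Gamma_{\rm a}}$. Extend these values to a known function $q_0\in C(M)$, and set
$$
W=c(q-q_0),\qquad F_k(y)=\int_\R x_1^k\,W(x_1,y)\,dx_1,\quad k\ge0.
$$
Let $y\in M_0^{\rm int}\cup E$. The line $\R\times\{y\}$ meets $\p M_\pm$ transversally, hence in a countable set. It meets $\Mtan$ only in $\Gamma_{\rm a}$, where $W=0$. So the zero extension of $W$ is continuous at almost every point of the line, and $F_k$ is continuous at $y$ by dominated convergence. Thus $F_k$ is bounded and continuous on $O$. If $\overline O\cap\p M_0\subset E$, it is continuous on $\overline O$, and so agrees there with a function in $C(M_0)$.

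For nontangential $\gamma$ in $O$, Theorem~\ref{main} and \eqref{strip} give $\int_\Sigma We^{2i\lambda z}\,dx_1\,dt$. The $k$-th derivative of this function at $\lambda=0$, divided by $(2i)^k$, is
\begin{equation}\label{moments}
\int_0^\ell F_k(\gamma(t))\,dt+\sum_{j<k}\binom kj\int_0^\ell(it)^{k-j}F_j(\gamma(t))\,dt.
\end{equation}
The inversion hypothesis now yields $F_0,F_1,\dots$ on $O$, one after another. For $y\in O$ we obtain the entire function $\widehat W(\xi,y)=\sum_k(i\xi)^kF_k(y)/k!$. Fourier inversion and the continuity of $q$ on $M$ then give $q$ on $M\cap(\R\times O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
We use one known fact from integral geometry. On a simple manifold, the geodesic ray transform $I$ is bounded and injective from $L^2(M_0)$ to $L^2$ of the space of geodesics with its Santal\'o measure; see \cite{SU} and \cite[Section~5]{DKS}. By the spectral theorem it is therefore inverted by
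\begin{equation}\label{tikhonov}
F=\lim_{s\to0^+}(I^*I+s)^{-1}I^*(IF),\qquad F\in L^2(M_0).
\end{equation}

Since $\Mtan$ is null, Proposition~\ref{beam} applies to every $\gamma$ and $b$. The projection $\p M\to M_0$ is a smooth map between manifolds of equal dimension, so the image of $\Mtan$ is null. Applying $I$ to the indicator function of this image shows that $\Sigma\cap\Mtan$ has zero area for almost every $\gamma$. For these $\gamma$, Lemma~\ref{concentrate} gives $\mathcal R(\lambda,\gamma)$ for all $\lambda$.

Now take $W=Q$ in the definition of $F_k$. These functions are bounded, and \eqref{moments} and \eqref{tikhonov} determine them successively almost everywhere on $M_0$. Fourier inversion gives $q$ almost everywhere, and hence on all of $M$ by continuity.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} Y. M. Assylbekov, \emph{Reconstruction in the partial data Calder\'on problem on admissible manifolds}, Inverse Probl. Imaging {\bf 11} (2017), 455--476. Our numbering and comments refer to the preprint, arXiv:1511.02965.

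\bibitem{BU} A. Bukhgeim, G. Uhlmann, \emph{Recovering a potential from partial Cauchy data}, Comm. PDE {\bf 27} (2002), 653--668.

\bibitem{Cal} A. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{DKS} D. Dos Santos Ferreira, C. Kenig, M. Salo, \emph{Determining an unbounded potential from Cauchy data in admissible geometries}, Comm. PDE {\bf 38} (2013), 50--68.

\bibitem{DKSU} D. Dos Santos Ferreira, C. Kenig, M. Salo, G. Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. {\bf 178} (2009), 119--171.

\bibitem{DKLS} D. Dos Santos Ferreira, Y. Kurylev, M. Lassas, M. Salo, \emph{The Calder\'on problem in transversally anisotropic geometries}, J. Eur. Math. Soc. {\bf 18} (2016), 2579--2626.

\bibitem{FK} A. Feizmohammadi, K. Krupchyk, \emph{Complex geometric optics and the local Calder\'on problem}, arXiv:2612.48908.

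\bibitem{FKOU} A. Feizmohammadi, K. Krupchyk, L. Oksanen, G. Uhlmann, \emph{Reconstruction in the Calder\'on problem on conformally transversally anisotropic manifolds}, J. Funct. Anal. {\bf 281} (2021), 109191; arXiv:2009.10280.

\bibitem{KSa} C. Kenig, M. Salo, \emph{The Calder\'on problem with partial data on manifolds and applications}, Analysis \& PDE {\bf 6} (2013), 2003--2048.

\bibitem{KSU} C. Kenig, J. Sj\"ostrand, G. Uhlmann, \emph{The Calder\'on problem with partial data}, Ann. of Math. {\bf 165} (2007), 567--591.

\bibitem{LM} H. W. Levinson, V. A. Markel, \emph{Nonlinear inverse problem by T-matrix completion. I. Theory}, arXiv:1401.3319.

\bibitem{Na} A. Nachman, \emph{Reconstructions from boundary measurements}, Ann. of Math. {\bf 128} (1988), 531--576.

\bibitem{NaS} A. Nachman, B. Street, \emph{Reconstruction in the Calder\'on problem with partial data}, Comm. PDE {\bf 35} (2010), 375--390.

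\bibitem{No} R. G. Novikov, \emph{Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl. {\bf 22} (1988), 263--272.

\bibitem{OAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, September 2026, github.com/openai/math.

\bibitem{SU} P. Stefanov, G. Uhlmann, \emph{Stability estimates for the X-ray transform of tensor fields and boundary rigidity}, Duke Math. J. {\bf 123} (2004), 445--467.

\bibitem{SyU} J. Sylvester, G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. {\bf 125} (1987), 153--169.
\end{thebibliography}
\end{document}
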